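\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On Drawings of Graphs with Two Bends per Edge\\ and Few Crossing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The maximum number of edges in an $n$-vertex graph that can be drawn in the plane with two bends per edge and at most $k$ distinct crossing angles is shown to be $\Theta(\min\{k^2n,\,kn^{4/3},\,n^2\})$ for all $n$ and $k$. Ackerman, Fulek, and T\'oth (2012) proved an upper bound of $O(k^2n)$ and left open whether it is tight; it turns out to be tight precisely when $k=O(n^{1/3})$. It is also shown that $\Theta(n^{2/3})$ crossing angles are necessary and sufficient for $K_{n,n}$. Both the upper and the lower bounds rest on a connection to point-line incidences.
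\end{abstract}

\section{Introduction}
\label{sec:intro}

Polyline drawings with few crossing angles were studied by Ackerman, Fulek, and T\'oth~\cite{AFT12} as a generalization of right-angle-crossing drawings. In a \textbf{$b$-bend drawing} of a simple graph, the vertices are distinct points in the plane, and each edge is a simple polygonal path with at most $b+1$ segments that avoids all vertices other than its endpoints. Every common point of two edges must be either a common endpoint or a \textbf{crossing}, that is, a point in the relative interiors of two nonparallel segments. The angle in $(0,\pi/2]$ between two such segments is a \textbf{crossing angle} of the drawing.

How many edges can an $n$-vertex graph have if it admits a $b$-bend drawing with at most $k$ distinct crossing angles? For $b\geq 3$ there is no restriction, since Didimo et al.~\cite{DEL11} showed that three bends suffice to draw any graph with right-angle crossings. For $b\leq 1$, Ackerman et al.~\cite{AFT12} proved an upper bound of $O(kn)$, which is attained for $k\leq n$ by the short diagonals of a regular $n$-gon. For $b=2$, denote the maximum by $f(n,k)$. Ackerman et al.\ proved that $f(n,k)=O(k^2n)$, and left open whether the quadratic dependence on $k$ is necessary. To the best of our knowledge, the gap between $\Omega(kn)$ and $O(k^2n)$ has not been narrowed since.

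We determine the order of magnitude of $f(n,k)$ over the entire range of the parameters. Throughout the paper, asymptotic notation hides only absolute constants.

\begin{theorem}\label{thm:main}
For all integers $n\geq 2$ and $k\geq 1$,
\[
f(n,k)=\Theta\left(\min\{k^2n,\ kn^{4/3},\ n^2\}\right).
\]
Furthermore, the minimum number of distinct crossing angles in a 2-bend drawing of $K_{n,n}$ is $\Theta(n^{2/3})$ for $n\geq 3$.
\end{theorem}

Thus the bound of Ackerman et al.\ is the best possible for $k\leq n^{1/3}$. Beyond this threshold the growth in $k$ is only linear, and a quadratic number of edges is reached at $k=\Theta(n^{2/3})$, rather than at $k=\Theta(n^{1/2})$. The exponent $4/3$ is that of the Szemer\'edi--Trotter theorem~\cite{ST83}: Our drawings are built from point-line configurations with many incidences (Section~\ref{sec:lower}), and the upper bound (Sections~\ref{sec:untangled} and~\ref{sec:main}) uses the crossing number method of Sz\'ekely~\cite{Sze97}.

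\paragraph{Related Results and Open Problems.}
For a single crossing angle, research has focused on the coefficient of $n$. T\'oth proved upper bounds of $20n-24$ edges for 2-bend drawings with right-angle crossings~\cite{TothRAC}, and $21n-36$ edges for 1-bend drawings with an arbitrary fixed crossing angle~\cite{TothFixed}, where $n\geq 3$. Arikushi and T\'oth~\cite{AT14} considered the minimum number of crossing angles in a straight-line drawing of a given graph, and showed that it can be arbitrarily large for graphs of bounded degree.

The crossing angles in our constructions are small, and this cannot be avoided: If all $k$ angles are at least $\alpha$, then there are only $O(kn/\alpha)$ edges (see the remark at the end of Section~\ref{sec:main}). Our constructions are also bipartite, and treat the two vertex classes very differently. By Theorem~\ref{thm:main}, every 2-bend drawing of the complete graph $K_n$, $n\geq 5$, has $\Omega(n^{2/3})$ crossing angles. We do not know whether $O(n^{2/3})$ angles suffice for $K_n$.

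\section{Drawings from Point-Line Incidences}
\label{sec:lower}

An edge with three segments consists of two \textbf{end segments}, each incident to a vertex, and a \textbf{middle segment}. We write $[N]=\{1,\ldots,N\}$.

It is easier to control differences of slopes than angles, and to ignore degeneracies at first. A \textbf{sketch} of a graph represents the vertices by distinct points, and each edge by a path of three nonvertical segments in which consecutive segments have distinct slopes. We require that end segments at distinct vertices are disjoint, and that end segments at the same vertex have distinct slopes. There is no restriction on how a middle segment meets other edges.

\begin{lemma}\label{lem:sketch}
Let $\Gamma$ be a finite set of positive reals. Suppose that a graph $G$ has a sketch with the following property: Whenever a middle segment intersects a segment of another edge, the absolute difference of their slopes is in $\Gamma\cup\{0\}$. Then $G$ has a 2-bend drawing with at most $|\Gamma|$ crossing angles, in which no three edges cross at the same point.
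\end{lemma}
\begin{proof}
Isolated vertices can be added at the end, so assume that there are none. We keep the vertices fixed. Each edge is then determined by its three slopes and the $y$-intercept of the line through its middle segment, and it depends continuously on these four parameters.

For a small $\varepsilon>0$, replace every slope $\sigma$ by $\tan(\varepsilon\sigma)/\varepsilon$, which tends to $\sigma$ as $\varepsilon\to 0$. Then perturb the intercepts so that the supporting line of a middle segment never coincides with another supporting line, passes through a vertex, or passes through the intersection of two other nonparallel supporting lines. This is possible because each of these finitely many coincidences is a nontrivial linear equation in the intercepts. If $\varepsilon$ and the perturbation are small enough, then disjoint segments remain disjoint and distinct slopes remain distinct. We obtain a 2-bend drawing without triple crossings. Every crossing involves a middle segment, and two segments cross only if they intersect and have distinct slopes in the sketch.

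Finally, apply the map $(x,y)\mapsto(x,\varepsilon y)$. A segment that had slope $\sigma$ in the sketch now makes a signed angle of $\varepsilon\sigma$ with the $x$-axis, where we may assume $|\varepsilon\sigma|<\pi/4$. Hence every crossing angle equals $\varepsilon\gamma$ for some $\gamma\in\Gamma$.
\end{proof}

Let $\ell_{a,b}$ denote the line $y=a+bx$. The next lemma turns each incidence between a point and such a line into $h$ edges. We shift the lines so that those through a common point become tangent to a tiny parabola; a similar perturbation was used by Balko et al.~\cite{BCV18} for obstacle representations. The key observation is that there is a single point from which each of these lines can be reached, without meeting the others, by a segment whose slope exceeds the slope of that line by the same amount $\lambda$.

\begin{lemma}\label{lem:gadget}
Let $A,B,h,t$ be positive integers, and let $P$ be a finite set of points in the halfplane $x>0$, each of which lies on at least $t$ of the lines $\ell_{a,b}$ with $(a,b)\in[A]\times[B]$. Then there is a bipartite graph with vertex classes of sizes $|P|$ and $Ah$, in which every vertex of the first class has degree $th$, that has a 2-bend drawing with fewer than $B+h$ crossing angles.
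\end{lemma}
\begin{proof}
For a point $z=(c,d)\in P$, put $b(z,a)=(d-a)/c$, so that $z\in\ell_{a,b}$ if and only if $b=b(z,a)$. Choose a set $A_z\subseteq[A]$ of size $t$ such that $b(z,a)\in[B]$ for all $a\in A_z$. Fix $\lambda>0$ such that $c\lambda>A^2$ for all $(c,d)\in P$. For a small $\rho>0$ and all $(a,b)\in[A]\times[B]$, define the shifted line
\[
\ell'_{a,b}:\quad y=a+\rho a^2+bx.
\]

\paragraph{The First Vertex Class.}
Let $z=(c,d)\in P$ and $\mu=c\lambda$. Introduce local affine coordinates $(X,Y)$ by
\[
x=c+\rho cX,\qquad y=d+\rho(Y+dX).
\]
A line of slope $\sigma$ has slope $c\sigma-d$ in these coordinates. If $z\in\ell_{a,b}$, then $\ell'_{a,b}$ has the equation $Y=a^2-aX$, and the slope $b+\lambda$ becomes $\mu-a$.

Place a vertex $w_z$ at $(X,Y)=(-2\mu,-2\mu^2)$. Let $a\in A_z$ and $b=b(z,a)$. The line through $w_z$ with (original) slope $b+\lambda$ has the equation $Y=(\mu-a)X-2a\mu$. It meets $\ell'_{a,b}$ in a point $r_{z,a}$ with
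\[
X=2a+a^2/\mu\in(2a,2a+1).
\]
For this value of $X$ and every $a'\in[A]\setminus\{a\}$, we have
\[
(a'^2-a'X)-(a^2-aX)=(a'-a)(a'+a-X)>0.
\]
Thus $r_{z,a}$ lies strictly below the line $Y=a'^2-a'X$. So does $w_z$, since $-2\mu^2<a'^2+2a'\mu$. It follows that the segment $w_zr_{z,a}$ avoids the shifted copies of all other lines through $z$.

As $\rho\to 0$, the segment $w_zr_{z,a}$ shrinks to $z$, and each shifted line tends to its original position. We can therefore fix $\rho$ such that all these segments lie in the halfplane $x>0$, segments that belong to distinct points of $P$ are disjoint, and
\begin{equation}\label{eq:own}
\text{the only shifted line that meets } w_zr_{z,a} \text{ is } \ell'_{a,b(z,a)}.
\end{equation}

\paragraph{The Second Vertex Class and the Edges.}
Assign distinct negative numbers $\sigma_z$ to the points $z\in P$. Let $\delta\in(0,1/h)$ be sufficiently small, and let $\eta>0$ be sufficiently small in terms of $\delta$. For $a\in[A]$ and $j\in[h]$, place a vertex $u_{a,j}$ at $(0,a+\rho a^2+j\delta)$. For all $z\in P$, $a\in A_z$, and $j\in[h]$, join $u_{a,j}$ to $w_z$ as follows, where $b=b(z,a)$. The first segment has slope $\sigma_z$ and ends on the vertical line $x=\eta$, the middle segment has slope $b$, and the last segment has slope $b+\lambda+j\delta$. As $\delta,\eta\to0$, the last segment tends to $w_zr_{z,a}$, and the middle segment tends to the part of $\ell'_{a,b}$ between the $y$-axis and $r_{z,a}$.

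By the choice of $\delta$ and $\eta$, end segments at distinct vertices are disjoint. The end segments at $u_{a,j}$ have distinct slopes, and so do those at $w_z$, because the integers $b(z,a)$, $a\in A_z$, are distinct and $h\delta<1$. Hence we have a sketch.

The slopes of two middle segments differ by $0$ or by an element of $[B-1]$. A middle segment meets the strip $0\leq x\leq\eta$ only in its own left endpoint, so it avoids the first segments of all other edges. By~\eqref{eq:own}, a middle segment can meet the last segment of the edge $u_{a,j}w_z$ only if its slope is $b(z,a)$, and then the two slopes differ by $\lambda+j\delta$. Now Lemma~\ref{lem:sketch} applies with $\Gamma=[B-1]\cup\{\lambda+j\delta: j\in[h]\}$.
\end{proof}

It remains to choose the points. We use the duals of lattice configurations that interpolate between the classical examples of Erd\H{o}s and Elekes; see Sheffer and Silier~\cite{SS21}. The short count is included for completeness.

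\begin{theorem}\label{thm:lower}
Let $1\leq k\leq n$ be integers, and let $t=\lfloor\min\{k,n^{1/3},n/k\}\rfloor$. There is a bipartite graph with at most $5n$ vertices and at least $tkn/36$ edges that has a 2-bend drawing with fewer than $3k$ crossing angles.
\end{theorem}
\begin{proof}
Let $p_0=\lceil n/(kt)\rceil$ and $q_0=\lceil k/t\rceil$, and put $A=2tp_0\leq 4n/k$ and $B=tq_0\leq 2k$. Consider the points
\[
\left(\frac pq,\ a+\frac{bp}{q}\right),\quad\text{where }
p\in[p_0],\ q\in[q_0],\ \gcd(p,q)=1,\ a\in[A]\setminus[tp_0],\ b\in[q].
\]
They are distinct: The first coordinate determines $p$ and $q$, and then the second coordinate determines $b$ modulo $q$, hence $b$ and $a$. Each point lies on the $t$ lines $\ell_{a-ip,\,b+iq}$, $0\leq i<t$, whose indices are in $[A]\times[B]$.

At least $(1-\sum_{g\geq2}g^{-2})p_0q_0>p_0q_0/3$ pairs $(p,q)\in[p_0]\times[q_0]$ are coprime, and at most $p_0q_0/6$ pairs have $q\leq q_0/6$. Since $p_0q_0\geq n/t^2$, the number of points is at least
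\[
tp_0\cdot\frac{p_0q_0}{6}\cdot\frac{q_0}{6}\geq\frac{n^2}{36t^3}\geq\frac n{36}.
\]
Apply Lemma~\ref{lem:gadget} to $\lceil n/36\rceil$ of these points, with $h=k$.
\end{proof}

\section{Drawings without Crossings between End Segments}
\label{sec:untangled}

We turn to the upper bound. From now on, $G=(V,E)$ is a 2-bend drawing with $n$ vertices, $m$ edges, and at most $k$ crossing angles. By inserting dummy bends away from the crossings, we may assume that every edge has exactly three segments. After a rotation, no vertical line contains two distinct points among the vertices, bends, and crossings. The crossing angles enter the proof only through the following two observations (cf.~\cite{AFT12}).

\begin{lemma}\label{lem:basic}
{\rm (a)} Each segment crosses at most $2k$ end segments incident to any given vertex.
{\rm (b)} The segments can be colored with $2k+1$ colors so that no two segments of the same color cross.
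\end{lemma}
\begin{proof}
The segments of a given direction (modulo $\pi$) are crossed by segments of at most $2k$ other directions. Two parallel end segments at the same vertex lie on opposite rays, and no segment crosses both; this proves~(a). For~(b), color the directions greedily.
\end{proof}

We call $G$ \textbf{untangled} if no two end segments cross. The \textbf{star} of a vertex $v$ is the union of $v$ and all end segments incident to $v$. In an untangled drawing, the stars are pairwise disjoint. In this section we prove the upper bound for untangled drawings (Theorem~\ref{thm:untangled}). The first step is a random sampling argument in the style of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:few}
If $G$ is untangled and every middle segment crosses end segments of at most $t$ distinct vertices, where $t\geq1$, then $m\leq 36ktn$.
\end{lemma}
\begin{proof}
Fix a color in Lemma~\ref{lem:basic}(b), and consider the $m'$ edges whose middle segments have this color. Select each vertex independently with probability $p=1/(2t)$. Keep such an edge $uv$ if $u$ and $v$ are selected, and its middle segment avoids the stars of all other selected vertices. This happens with probability at least $p^2(1-p)^t\geq p^2/2$.

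The middle segment of a kept edge $uv$ contains a subsegment that connects the stars of $u$ and $v$, and whose relative interior avoids all selected stars. These subsegments are pairwise disjoint. By contracting the selected stars, we see that the kept edges form a planar graph on the selected vertices. Taking expectations gives $m'p^2/2\leq 3pn$, or $m'\leq 12tn$. There are $2k+1\leq 3k$ colors.
\end{proof}

So in a dense untangled drawing, many middle segments meet many stars. We would like to treat the stars as points and the middle segments as lines. However, a star may reach deep into the convex hull of another, and so we first cut the stars into pieces that lie in disjoint convex regions. For the rest of this section, assume that $G$ is untangled and $m\geq n$.

\subsection{Fans and Cells}

Let $S$ be the set of end segments whose left endpoint is a vertex; the other end segments will be handled symmetrically. We \textbf{mark} some segments of $S$ in two rounds.

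In the first round, shoot an open vertical ray upward from every vertex, and mark the first segment of $S$ that it hits, if any. At each vertex, sort the incident segments of $S$ by slope. The unmarked segments form at most $2n$ maximal runs in these $n$ lists. Since $|S|\leq 2m$, we can split the runs into a total of at most $4n$ sets of consecutive segments, called \textbf{fans}, each of size at most $\lceil m/n\rceil\leq 2m/n$. In the second round, mark the segment of each fan that extends farthest to the right, and call it the \textbf{spine} of the fan.

At most $5n$ segments are marked. Enclose the drawing in a large axis-parallel box, and from both endpoints of every marked segment, draw vertical walls upward and downward to the next marked segment or to the box. The marked segments and the walls divide the box into $O(n)$ open trapezoids and triangles~\cite[Chapter~6]{BCKO08}, which we call \textbf{cells}. Every crossing on an unmarked segment of $S$ lies in a cell, since it is neither on a wall nor on a marked segment.

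\begin{lemma}\label{lem:cells}
Fans and cells have the following properties.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item Let $s$ and $s'$ belong to the same fan at a vertex $v$, and let $p\in s$ and $p'\in s'$ lie on a vertical line. Then every segment of $S$ that meets the closed triangle $vpp'$ is incident to $v$.
\item Every cell meets segments from at most two fans.
\item If $s\in S$ contains a point $p$ of a cell $\Delta$, then every vertical line that meets $\Delta$ to the left of $p$ intersects $s$ in a point of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Denote the triangle by $\tau$. A segment of $S$ that is not incident to $v$ is disjoint from $s$ and $s'$. So if it meets $\tau$, then its left endpoint is in $\tau$. It therefore suffices to show that $v$ is the only vertex in $\tau$. Otherwise, let $w$ be the leftmost vertex in $\tau\setminus\{v\}$. The upward ray from $w$ hits $s$ or $s'$ within $\tau$, so the first segment $s''\in S$ that it hits is also hit within $\tau$. The left endpoint of $s''$ is strictly to the left of $w$, and so it is $v$ by the choice of $w$. Then the slope of $s''$ lies weakly between those of $s$ and $s'$, and $s''$ belongs to their fan. This is impossible, as $s''$ was marked in the first round.

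(b) and (c). Suppose that $s\in S$ contains a point $p\in\Delta$. Then $s$ is unmarked, and it belongs to a fan. The spine $s'$ of this fan contains a point $p'$ vertically above or below $p$. By~(a), all segments of $S$ that meet $pp'$ belong to the same fan, and so $s'$ is the only marked one. Consequently, $s'$ contains the top or the bottom side of $\Delta$. Distinct fans have distinct spines, which proves~(b). Moreover, $s'$ spans the entire $x$-range of $\Delta$, and $s$ has the same left endpoint as $s'$. Since $s$ cannot cross the top or the bottom side of $\Delta$, (c) follows.
\end{proof}

A \textbf{site} is a pair $(\Delta,F)$, where $F$ is a fan with a segment that meets the cell $\Delta$. By Lemma~\ref{lem:cells}(b), there are $O(n)$ sites. They will play the role of points.

\subsection{Combs}

Let $t\geq5$ be an integer. A \textbf{comb} consists of a middle segment, its \textbf{handle}, and $t$ unmarked segments of $S$, its \textbf{teeth}, that cross the handle and are incident to $t$ distinct vertices. Number the teeth $1,\ldots,t$ by the left-to-right order of their crossings with the handle. The \emph{site of a tooth} is $(\Delta,F)$, where $\Delta$ contains its crossing with the handle, and $F$ contains the tooth. The teeth $3,\ldots,t-2$ are \textbf{inner} teeth, and the comb \textbf{visits} their sites.

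By Lemma~\ref{lem:cells}(b), a cell contains at most two of the $t$ crossings of a comb. As cells are convex, the crossings of teeth $i$ and $i+2$ are always in distinct cells. In particular, if a comb visits $(\Delta,F)$, then its handle extends beyond $\Delta$ in both directions, and so the handle and its supporting line coincide within $\Delta$.

A \textbf{packing} is a set of combs in which no two share a handle or a tooth. Consider five combs of a packing that visit a common site. For $j\in[5]$, let $e_j$ be the handle of the $j$th comb, $\ell_j$ its supporting line, $s_j$ its tooth at this site, and $p_j$ the crossing of $e_j$ and $s_j$. We say that the five combs are \textbf{independent} at the site if $e_j$ does not cross $s_i$ for any $i\neq j$.

\begin{lemma}\label{lem:convex}
If five combs are independent at a site $(\Delta,F)$, then for every $j\in[5]$, the four points $p_i$, $i\neq j$, lie strictly on the same side of $\ell_j$.
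\end{lemma}
\begin{proof}
Let $v$ be the common vertex of the segments in $F$. Choose a vertical line that meets $\Delta$ to the left of $p_1,\ldots,p_5$. By Lemma~\ref{lem:cells}(c), it intersects each $s_i$ in a point $q_i\in\Delta$. Let $I$ be the vertical segment spanned by $q_1,\ldots,q_5$. Then $T=I\cup\bigcup_{i=1}^5q_ip_i$ is a tree contained in $\Delta$, with leaves $p_1,\ldots,p_5$. We show that $\ell_j\cap T=\{p_j\}$. Since $T\setminus\{p_j\}$ is connected, this implies the lemma.

We have $\ell_j\cap T=e_j\cap T$, and by independence, $e_j$ meets $\bigcup_{i=1}^5vp_i$ only in $p_j$. It remains to exclude that $e_j$ contains a point $z\in I$. Let $\tau$ be the triangle spanned by $v$ and $I$, and let $z'$ be the crossing of $e_j$ with the tooth two positions before $s_j$ in its comb. The point $z'$ is to the left of $p_j$ and outside of $\Delta$, so it is to the left of $z$. It lies on a segment of $S$ that is not incident to $v$, so $z'\notin\tau$ by Lemma~\ref{lem:cells}(a). On its way from $z$ to $z'$, the handle $e_j$ must therefore leave $\tau$ through a side $vq_i$. This side does not contain $p_j$, which is a contradiction.
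\end{proof}

Part~(b) of the next lemma is our substitute for the fact that two points determine a line. Common tangents play the same role in the bounds of Clarkson et al.~\cite{CEGSW90} on many faces in line arrangements.

\begin{lemma}\label{lem:visits}
In a packing, {\rm (a)} at most $4(2k+1)(4k+1)$ combs visit any one site; and {\rm (b)} for any two sites with distinct cells, at most $4(8k+1)$ combs visit both.
\end{lemma}
\begin{proof}
A digraph with maximum outdegree $d$ is $2d$-degenerate, so it has an independent set that contains at least a $1/(2d+1)$ fraction of its nodes.

(a) Suppose that more combs visit a site $(\Delta,F)$. Draw an arc from one comb to another if the handle of the former crosses the tooth of the latter at this site. By Lemma~\ref{lem:basic}(a), the outdegrees are at most $2k$, so there is an independent set of more than $4(2k+1)$ combs. By Lemma~\ref{lem:basic}(b), five of them have pairwise noncrossing handles. Apply Lemma~\ref{lem:convex} to these five, and let $H_j$ be the open halfplane bounded by $\ell_j$ that contains none of $p_1,\ldots,p_5$.

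Each $H_j$ contains a corner of $\Delta$, and there are at most four corners. So some corner $z$ lies in $H_i\cap H_j$ with $i\neq j$. The segment $p_iz$ crosses $\ell_j$ in a point $z'\in\Delta\cap H_i$. Now $z'$ and $p_j$ are points of $\ell_j\cap\Delta$ on opposite sides of $\ell_i$. Hence $\ell_i$ and $\ell_j$ cross in $\Delta$, and so do the handles $e_i$ and $e_j$, contrary to their choice.

(b) Suppose that more combs visit both $(\Delta,F)$ and $(\Delta',F')$, where $\Delta\neq\Delta'$. The union of the digraphs defined by the two sites has outdegrees at most $4k$. So there are five combs that are independent at both sites. By Lemma~\ref{lem:convex}, their crossings at the two sites span convex pentagons $K\subset\Delta$ and $K'\subset\Delta'$, and $\ell_1,\ldots,\ell_5$ are distinct supporting lines of both $K$ and $K'$. However, two disjoint convex polygons have only four common supporting lines.
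\end{proof}

We use Sz\'ekely's crossing lemma for multigraphs~\cite{Sze97}: If a loopless multigraph has at most $N$ vertices, $L$ edges, and edge multiplicities at most $M$, then either $L=O(MN)$ or its crossing number is $\Omega(L^3/(MN^2))$.

\begin{lemma}\label{lem:packing}
Let $R$ be the number of combs in a packing.
{\rm (a)} If $t=5$, then $R=O(k^2n)$.
{\rm (b)} If $t=4\lceil n^{1/3}\rceil+3$, then $tR=O(kn^{4/3}+\sqrt{knm})$.
\end{lemma}
\begin{proof}
Every comb visits at least one of the $O(n)$ sites, so (a) follows from Lemma~\ref{lem:visits}(a).

For~(b), put $r=\lceil n^{1/3}\rceil$. We define a multigraph on the sites, whose edges are called \emph{links}. For every comb and every $i\in[r]$, a link joins the sites of the inner teeth $4i-1$ and $4i+1$. There are $L=rR$ links. The two sites of a link have distinct cells, and the teeth of a comb have distinct sites. By Lemma~\ref{lem:visits}(b), all multiplicities are $O(k)$.

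Draw each link, provisionally, as a path between two vertices of $G$: along one of its teeth to the handle, along the handle, and back along its other tooth. Each tooth is used by at most one link, and the links of a comb use disjoint parts of its handle. Apart from vertices of $G$, two paths can meet only where two handles cross, or where a handle crosses a tooth. By Lemma~\ref{lem:basic}(a), a handle crosses at most $2kn$ end segments. So at most $R^2+2knR$ pairs of paths meet in this way.

Next we split the vertices of $G$ into sites. In a small disk around a vertex $v$, choose for each fan at $v$ a convex sector with nonempty interior that contains the initial parts of its segments, such that the sectors meet only in $v$. Place the sites of the fan at generic points of its sector, and replace the part of each path in the sector by a straight segment to the appropriate site. New intersections arise only between links that have teeth in a common fan, and there are $O(Lm/n)$ such pairs. Each link now has five segments, so after a generic perturbation, any two links cross $O(1)$ times.

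By the crossing lemma, either $L=O(kn)$ or
\[
\frac{L^3}{kn^2}=O\left(R^2+knR+\frac{Lm}{n}\right)=O\left(\frac{L^2}{r^2}+\frac{knL}{r}+\frac{Lm}{n}\right).
\]
Depending on which of the last three terms is the largest, we obtain $L=O(kn^2/r^2)$, $L=O(kn^{3/2}/r^{1/2})$, or $L=O(\sqrt{knm})$. The first two bounds are $O(kn^{4/3})$. Since $tR\leq 7L$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:untangled}
Every untangled 2-bend drawing with $n$ vertices and at most $k$ crossing angles has $O(\min\{k^2n,kn^{4/3}\})$ edges.
\end{theorem}
\begin{proof}
We may assume $m\geq n$. For $t\geq5$, take a maximal packing, and let $R$ be its size. Repeat the construction, with left and right interchanged, for the end segments whose right endpoint is a vertex, and take a maximal packing of size $R'$. Delete every edge that contains a marked segment, a handle, or a tooth from either of the two constructions. By maximality, each remaining middle segment crosses remaining end segments of at most $2(t-1)$ distinct vertices. Lemma~\ref{lem:few} yields
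\[
m\leq 10n+(t+1)(R+R')+72ktn.
\]
With $t=5$, Lemma~\ref{lem:packing}(a) gives $m=O(k^2n)$. With $t=4\lceil n^{1/3}\rceil+3$, Lemma~\ref{lem:packing}(b) gives $m=O(kn^{4/3}+\sqrt{knm})$, which implies $m=O(kn^{4/3})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

It remains to remove the crossings between end segments. Ackerman et al.~\cite{AFT12} used auxiliary plane graphs whose edges follow two crossing end segments. For right-angle crossings, T\'oth~\cite{TothRAC} eliminated all crossings between end segments by deleting the edges represented in an auxiliary plane multigraph. We combine these ideas with a count of arrows in a maximal plane graph, a device used by Cheong et al.~\cite{CHKK15} for fan-crossing free graphs.

\begin{lemma}\label{lem:untangle}
Every 2-bend drawing $G$ with $n$ vertices, $m$ edges, and at most $k$ crossing angles contains an untangled subdrawing with at least $2^{-12}(m-161kn)$ edges.
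\end{lemma}
\begin{proof}
If end segments at $u$ and $v$ cross in a point $x$, we call the path $(u,x,v)$ a \emph{connector}. Choose a maximal set of connectors that have pairwise disjoint relative interiors and join distinct pairs of vertices. They form a simple plane graph $H$ on $V$. In particular, $H$ has at most $3n$ edges, a proper 6-coloring, and an orientation with outdegrees at most~5. Delete the at most $6n$ edges of $G$ that have an end segment used by a connector in $H$, and the at most $3n$ edges of $G$ whose endpoints are adjacent in $H$.

A remaining end segment $s$, incident to a vertex $v$, is \emph{blocked} if it meets the relative interior of a connector in $H$. Its \emph{arrow} is the part of $s$ from $v$ to the first such point. If this point lies on the connector $g$, then the arrow has \emph{type} $(v,g)$. By Lemma~\ref{lem:basic}(a), there are at most $4k$ arrows of each type.

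We claim that at most $38n$ types occur. If the relative interiors of arrows from two vertices $u\neq v$ intersect, then they define a connector whose relative interior is disjoint from $H$. By maximality, $u$ and $v$ are adjacent in $H$. So for each color class $V_i$ of $H$, the arrows from $V_i$ have pairwise disjoint relative interiors. Take one such arrow of each type, and contract in the relative interior of each connector of $H$ an arc that contains all arrow tips on it. The result is a simple plane bipartite graph on at most $|V_i|+3n$ nodes, which has at most $2|V_i|+6n$ edges. Summing over the six colors proves the claim.

Delete the at most $152kn$ edges that have a blocked end segment. At least $m-161kn$ edges remain. If two remaining end segments cross, then their vertices are adjacent in $H$, again by maximality. Hence the remaining edges induced by any independent set of $H$ form an untangled drawing.

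Select each vertex independently with probability $1/2$, and let $U$ be the set of selected vertices that have no selected out-neighbor in $H$. Then $U$ is independent in $H$. The endpoints of a remaining edge are nonadjacent in $H$ and have at most 10 out-neighbors altogether, so both are in $U$ with probability at least $2^{-12}$. The lemma follows by linearity of expectation.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Lemma~\ref{lem:untangle} and Theorem~\ref{thm:untangled} give $f(n,k)=O(\min\{k^2n,kn^{4/3}\})$, and trivially $f(n,k)\leq n^2$. For the lower bound, a path suffices if $n<5$ or $k<3$. Otherwise, apply Theorem~\ref{thm:lower} with $n'=\lfloor n/5\rfloor$ and $k'=\min\{\lfloor k/3\rfloor,n'\}$, and add isolated vertices. This gives
\[
f(n,k)\geq\tfrac1{72}\min\{k'^2n',\ k'n'^{4/3},\ n'^2\}=\Omega\left(\min\{k^2n,\ kn^{4/3},\ n^2\}\right).
\]

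If $K_{n,n}$, $n\geq3$, has a 2-bend drawing with $k$ crossing angles, then $k\geq1$ and $n^2=O(kn^{4/3})$, so $k=\Omega(n^{2/3})$. Conversely, let $t=\lceil n^{1/3}\rceil$, and let $P$ consist of the $t^3$ points $(1/q,i/q)$ with $q\in[t]$ and $i\in[2t^2]\setminus[t^2]$. Such a point lies on $\ell_{a,\,i-aq}$ for every $a\in[t]$. Lemma~\ref{lem:gadget}, with $A=t$, $B=2t^2$, and $h=t^2$, yields a bipartite graph with $t^3$ vertices in each class, in which every vertex of the first class has degree $t^3$. This graph is $K_{t^3,t^3}\supseteq K_{n,n}$, and it is drawn with fewer than $3t^2=O(n^{2/3})$ crossing angles.
\hfill\qed

\paragraph{Remark.}
Suppose that all $k$ crossing angles are at least $\alpha>0$. Partitioning the directions into half-open intervals of length at most $\alpha$ gives a coloring as in Lemma~\ref{lem:basic}(b) with $\lceil\pi/\alpha\rceil$ colors. With this coloring, the bounds in Lemmas~\ref{lem:few} and~\ref{lem:visits}(a) become $O(tn/\alpha)$ and $O(k/\alpha)$, respectively. The case $t=5$ of the argument above then shows that the drawing has $O(kn/\alpha)$ edges.

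\end{document}
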